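\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{amsmath}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\eps{\varepsilon}

\title[A Short Proof of Cahn's Formula]{A Short Proof of Cahn's Formula for the Minimal Self-Intersection Number of a Curve on a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cahn refined the Turaev cobracket to an operation $\mu$ with values in chord diagrams. She proved that $\mu$ vanishes exactly on the powers of simple classes, and that its number of terms determines the minimal self-intersection number. We give a short proof of both theorems, for every oriented surface. A term of $\mu$ is an ordered pair $(x,y)$ of loops with a common basepoint. On a hyperbolic surface we assign to it the crossing sign of the axes of $xy$ and $yx$. For a term coming from a closed geodesic, this sign is equal to the coefficient, so cancellation is impossible. Powers are handled by an elementary count in an annulus.
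\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a smooth oriented surface. It may have boundary, and it need not be compact or of finite type. A loop is \emph{generic} if it is an immersion whose only multiple points are transverse double points.

The cobracket $\Delta$ of Turaev \cite{Turaev}, the companion of the Goldman bracket \cite{Goldman}, cuts a generic loop at each double point and records the free homotopy classes of the two pieces. It vanishes on powers of \emph{simple} classes, that is, of classes containing an embedded loop. Turaev asked about the converse, and Chas \cite{Chas} found counterexamples. Guided by the chord diagrams of Andersen, Mattes and Reshetikhin \cite{AMR}, Cahn \cite{Cahn} defined an operation $\mu$ which leaves the two pieces attached to each other. For this operation the converse is true.

\begin{thm}[Cahn]\label{zero}
The free homotopy classes $\alpha$ on $F$ with $\mu(\alpha)=0$ are exactly the powers of simple classes.
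\end{thm}

She also showed that $\mu$ counts double points. Write $m(\alpha)$ for the least number of double points of a generic loop in $\alpha$. For an element $L=\sum k_iD_i$ of a free $\Z$-module, with the $D_i$ distinct basis elements, write $t(L)=\sum|k_i|$. A nontrivial class is \emph{primitive} if it is not of the form $\gamma^r$ with $r\geq 2$.

\begin{thm}[Cahn]\label{formula}
If $\beta$ is a primitive class on $F$, $n\geq 1$, and $\alpha=\beta^n$, then
$$m(\alpha)=\tfrac12\,t(\mu(\alpha))+n-1.$$
\end{thm}

The difficulty in both theorems is to show that the terms coming from the crossings of a closed geodesic do not cancel. The proof in \cite{Cahn} (we follow the arXiv version) compares these terms two at a time. It turns a cancellation into equations in $\pi_1(F)$, solves them using centralizers, and reaches a contradiction for each Gauss diagram of the two crossings. It then uses a theorem of Hass and Scott \cite{HassScott} to find $m(\beta^n)$, and a separate reduction to treat noncompact surfaces.

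We never compare two terms. Instead we observe that each term determines its own sign. If a closed geodesic is cut at a crossing into loops $x$ and $y$, then $xy$ and $yx$ are the geodesic itself, read along the two branches. The axes of $xy$ and $yx$ are therefore lifts of these branches, and the sign of their crossing depends only on the homotopy class of the term. This defines a linear functional $\eps$ which bounds $t(\mu(\alpha))$ from below. If the geodesic in $\beta$ has $k$ crossings, the whole proof is the chain
$$2n^2k\;=\;\eps(\mu(\alpha))\;\leq\; t(\mu(\alpha))\;\leq\; 2\bigl(m(\alpha)-n+1\bigr)\;\leq\; 2n^2k .$$
No theorem on minimal position is assumed. The minimality of primitive geodesics and the known formula $m(\beta^n)=n^2m(\beta)+n-1$ come out of the same chain.

Several ingredients come from earlier work. The products $xy$ and $yx$ appear in Cahn's proof, where they lead to the centralizer equations. Our representative of $\beta^n$ is the one she uses; see also Turaev and Viro \cite{TuraevViro}. The inequality in Proposition \ref{lower} is stated in the introduction of \cite{Cahn}. We prove it in the annular cover, a device of Freedman, Hass and Scott \cite{FHS,HassScott}. The crossing sign of two axes is used by Chas and Gadgil \cite{ChasGadgil} to write down the Goldman bracket, and they too exclude cancellation (for high powers, using quasi-geodesics) by showing that equal terms have equal signs. What we add is the functional $\eps$ and the resulting proof.

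Among related results, Cahn and Chernov \cite{CahnChernov} use the centralizer method to compute intersection numbers from the Andersen--Mattes--Reshetikhin bracket, and Chernov, Freund and Sadykov \cite{CFS} deduce a virtual version of Theorem \ref{formula} from Cahn's theorem. For $\Delta$ itself, Chas and Krongold \cite{ChasKrongold} recover self-intersection numbers from higher powers on surfaces with boundary. Chas and Kabiraj \cite{ChasKabiraj} describe $\Delta$ through axes in the hyperbolic plane and obtain necessary conditions for its terms to cancel.

\section{The Operation $\mu$ and the Geometry of $F$}

We may assume that $F$ is connected. Pushing $F$ into its interior along a collar changes neither homotopy classes nor numbers of double points, so we also assume that $\partial F=\emptyset$.

\subsection{The operation $\mu$}
For loops $x$ and $y$ with a common basepoint, let $x\bullet y$ be the free homotopy class of the map $S^1\vee S^1\to F$ which is $x$ on the first circle and $y$ on the second. Equivalently, $x\bullet y$ is the ordered pair $(x,y)$ of elements of $\pi_1(F)$ up to simultaneous conjugation. These classes are the diagrams of \cite{Cahn} with one circle and one oriented chord, the chord being collapsed to a point (compare \cite{CFS}). Let $E$ be the free $\Z$-module they generate.

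Let $p$ be a double point of a generic loop $a$. Order the two branches at $p$ so that their velocity vectors form a positive frame. Cutting $a$ at $p$ gives a loop $x_p$ which leaves along the first branch and a loop $y_p$ which leaves along the second. With paths composed from left to right, we have:
\begin{equation}\label{read}
\begin{split}
&x_py_p \text{ is the whole loop $a$, starting at $p$ along the first branch;}\\
&y_px_p \text{ is the whole loop $a$, starting at $p$ along the second branch.}
\end{split}
\end{equation}
The \emph{contribution} of $p$ is $c_p=x_p\bullet y_p-y_p\bullet x_p$ if neither $x_p$ nor $y_p$ is contractible, and $c_p=0$ otherwise. Cahn's operation is
$$\mu([a])=\sum_p c_p\in E.$$
Replacing each $x\bullet y$ by $[x]\otimes[y]$ gives $\Delta([a])$.

\subsection{Independence of the representative}
Homotopic generic loops are related by isotopies and the three Reidemeister moves for curves \cite[\S 5]{Goldman}. A double point which persists through a move keeps its contribution, and this takes care of the third move. The double point created by the first move cuts off a contractible loop, so it contributes zero. The second move creates double points $p$ and $q$ at which the two strands are ordered oppositely. Sliding across the bigon gives $x_q\bullet y_q=y_p\bullet x_p$, so $c_p+c_q=0$. Hence $\mu$ is well defined.

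\subsection{Standard facts}
By the uniformization theorem \cite[Chapter IV]{FarkasKra}, if $F$ is not a sphere then $F=U/\pi$ with $\pi\cong\pi_1(F)$. Here either $U$ is the Euclidean plane and $\pi$ is a discrete group of translations, or $U$ is the hyperbolic plane $\HH$ and $\pi$ is a discrete torsion-free group of orientation preserving isometries. In the second case each nontrivial element of $\pi$ is parabolic or hyperbolic. We use the following textbook consequences; see \cite{Beardon,Buser}.
\begin{enumerate}
\item Each nontrivial $\beta\in\pi$ is a positive power of a primitive element, and $U/\langle\beta\rangle$ is an open annulus.
\item A primitive class is simple if $U$ is Euclidean (take a straight closed curve), or if the class is parabolic (take a short horocycle around the cusp, which is embedded by Shimizu's lemma \cite{Shimizu}).
\item A primitive hyperbolic class contains a closed geodesic. Only finitely many pairs of branches of this geodesic meet, and they meet transversely.
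\end{enumerate}

\section{Proofs of Theorems}

We first bound $t(\mu(\beta^n))$ from above by working in an annulus, and then from below by means of $\eps$. The two bounds give Theorem \ref{main}, from which Theorems \ref{zero} and \ref{formula} follow at once.

\subsection{Double points of powers}

\begin{lem}\label{annulus}
Let $a$ be a generic loop of winding number $n\geq1$ in an oriented annulus $S^1\times\R$. Then $\mu([a])=0$, and $a$ has at least $n-1$ double points.
\end{lem}

\begin{proof}
The reflection $r(\theta,s)=(\theta,-s)$ is homotopic to the identity, so it fixes $[a]$ and every class $x\bullet y$. It reverses the orientation, and hence the order of the branches at every double point. Thus $\mu([a])=\mu([r\circ a])=-\mu([a])$, and $\mu([a])=0$.

Suppose $a$ has $d$ double points, and smooth them all according to the orientation of $a$. Each smoothing adds at most one component, so we obtain at most $d+1$ embedded circles. Their winding numbers belong to $\{-1,0,1\}$ and add up to $n$. Hence $n\leq d+1$.
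\end{proof}

\begin{prop}\label{lower}
If $\beta$ is a nontrivial class on $F$ and $n\geq 1$, then
$$t(\mu(\beta^n))\leq 2\bigl(m(\beta^n)-n+1\bigr).$$
\end{prop}

\begin{proof}
Choose a generic loop $a\in\beta^n$ with $m(\beta^n)$ double points. Let $\rho:U/\langle\beta\rangle\to F$ be the annular cover, with the orientation lifted from $F$. Then $a$ lifts to a generic loop $\tilde a$ of winding number $n$. Since $a$ has no triple points, distinct double points of $\tilde a$ project to distinct double points of $a$. Since $\rho$ preserves orientation and is injective on $\pi_1$, we have $c_{\rho(p)}=\rho_*c_p$ for each double point $p$ of $\tilde a$. By Lemma \ref{annulus}, we have found at least $n-1$ double points of $a$ whose total contribution is $\rho_*\mu([\tilde a])=0$. Each of the others contributes at most two terms.
\end{proof}

Next we recall the usual representative of a power. Let $b\in\beta$ be a generic loop with $k$ double points. Because $F$ is oriented, $b$ is the core of a thin immersed annulus, which overlaps itself only in one small square around each double point. Draw $n$ parallel copies of the core in this annulus. Over a short stretch away from the squares, move each of the first $n-1$ strands to the next position, and lead the last strand across them to the first position. The result is a generic loop in $\beta^n$, which we call the \emph{$n$-cable} of $b$. It has $n-1$ double points in the short stretch and $n^2$ in each square. Therefore
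\begin{equation}\label{upper}
m(\beta^n)\leq n^2k+n-1.
\end{equation}

\begin{cor}\label{simple}
If $\beta$ is nontrivial and simple, and $n\geq1$, then $\mu(\beta^n)=0$ and $m(\beta^n)=n-1$.
\end{cor}

\begin{proof}
Proposition \ref{lower} and \eqref{upper} with $k=0$ give $0\leq t(\mu(\beta^n))\leq 2(m(\beta^n)-n+1)\leq 0$.
\end{proof}

\subsection{The sign of a term of $\mu$}
Suppose that $F=\HH/\pi$, and give $\HH$ the orientation lifted from $F$. Orient the axis of each hyperbolic element in its direction of translation. If $g,h\in\pi$ are hyperbolic and their axes cross transversely, let $\iota(g,h)=\pm1$ be the sign of the frame formed by the direction of the axis of $g$ followed by that of $h$. In all other cases let $\iota(g,h)=0$. Then
$$\iota(h,g)=-\iota(g,h),\qquad \iota(g^n,h^n)=\iota(g,h)\quad(n\geq1),\qquad \iota(fgf^{-1},fhf^{-1})=\iota(g,h)\quad(f\in\pi).$$
The second identity holds because a positive power has the same oriented axis, and the third because $f$ preserves the orientation of $\HH$. By the third identity, the formula
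$$\eps(x\bullet y)=\iota(xy,\,yx)$$
defines a homomorphism $\eps:E\to\Z$. Its values on the basis are $0$ and $\pm1$, so
\begin{equation}\label{norm}
\eps(L)\leq t(L)\qquad\text{for all } L\in E.
\end{equation}
Note that $\eps(y\bullet x)=-\eps(x\bullet y)$. Also $\eps(x\bullet y)=0$ if $x$ and $y$ commute, in particular if one of them is contractible. Hence every double point $p$ of a generic loop satisfies
\begin{equation}\label{contribution}
\eps(c_p)=2\,\eps(x_p\bullet y_p).
\end{equation}

\begin{lem}\label{geodesic}
A primitive hyperbolic class contains a generic loop $b$ such that $\eps(x_p\bullet y_p)=1$ at every double point $p$ of $b$.
\end{lem}

\begin{proof}
Take the closed geodesic in the class, and consider two of its branches which cross at a point $p$. Define $x_p$ and $y_p$ using these two branches. Choose a lift $\tilde p\in\HH$ of $p$ and use it to identify $\pi_1(F,p)$ with $\pi$. By \eqref{read}, $x_py_p$ is the closed geodesic starting along the first branch. As a deck transformation it therefore translates forward along the line through $\tilde p$ which lifts that branch. In the same way, the oriented axis of $y_px_p$ is the line through $\tilde p$ which lifts the second branch. The two branches form a positive frame, so $\iota(x_py_p,y_px_p)=1$.

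If more than two branches pass through some point, make the geodesic generic by a $C^1$-small homotopy. By transversality no crossing pair of branches appears or disappears, and each such pair keeps its order and its class $x_p\bullet y_p$.
\end{proof}

\begin{prop}\label{value}
Let $b\in\beta$ be as in Lemma \ref{geodesic}, with $k$ double points. Then $\eps(\mu(\beta^n))=2n^2k$ for every $n\geq1$.
\end{prop}

\begin{proof}
We compute with the $n$-cable of $b$. At each of the $n-1$ double points in the short stretch, the two loops are images of loops with a common basepoint in the annulus. They commute, so $\eps$ vanishes on these contributions.

Let $q$ be one of the $n^2$ double points in the square around a double point $p$ of $b$. The first and second branches at $q$ are parallel to the first and second branches at $p$, respectively. Identify $\pi_1(F,q)$ with $\pi_1(F,p)$ by a path in the square; this path lifts to both sheets of the annulus over the square. By \eqref{read}, $x_qy_q$ starts in the first sheet and winds $n$ times around the annulus, while $y_qx_q$ does the same starting in the second sheet. Thus
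$$x_qy_q=(x_py_p)^n\qquad\text{and}\qquad y_qx_q=(y_px_p)^n\qquad\text{in }\pi_1(F,p).$$
It follows that $\eps(x_q\bullet y_q)=\eps(x_p\bullet y_p)=1$. By \eqref{contribution}, each of the $n^2k$ points $q$ adds $2$ to $\eps(\mu(\beta^n))$.
\end{proof}

\subsection{Counting the terms of $\mu$}
We return to an arbitrary oriented surface $F$.

\begin{thm}\label{main}
If $\beta$ is primitive and $n\geq 1$, then
$$t(\mu(\beta^n))=2n^2m(\beta)\qquad\text{and}\qquad m(\beta^n)=n^2m(\beta)+n-1.$$
\end{thm}

\begin{proof}
For simple $\beta$ this is Corollary \ref{simple}. Otherwise $F=\HH/\pi$ and $\beta$ is hyperbolic, by Fact (2). Let $k$ be the number of double points of the loop given by Lemma \ref{geodesic}. Applying Proposition \ref{value}, \eqref{norm}, Proposition \ref{lower} and \eqref{upper}, in that order, we get
$$2n^2k=\eps(\mu(\beta^n))\leq t(\mu(\beta^n))\leq 2\bigl(m(\beta^n)-n+1\bigr)\leq 2n^2k.$$
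So equality holds throughout, for every $n$. The case $n=1$ shows that $k=m(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Substitute the first formula of Theorem \ref{main} into the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
The trivial class is simple and $\mu$ vanishes on it, so let $\alpha$ be nontrivial. If $\alpha$ is a power of a simple class, we may take the exponent to be positive by reversing the simple loop, and then $\mu(\alpha)=0$ by Corollary \ref{simple}. Conversely, suppose $\mu(\alpha)=0$. By Fact (1), $\alpha=\beta^n$ with $\beta$ primitive and $n\geq1$. Theorem \ref{main} gives $m(\beta)=0$, so $\beta$ is simple.
\end{proof}

\section{An Example}

We show how $\eps$ separates two terms that cancel in $\Delta$. Let $F$ be a once-punctured torus, and let $u$ and $v$ be simple loops which cross once, at the basepoint. The class $\alpha=u^2v^2$ is one of Chas' examples with zero cobracket \cite{Chas}. Follow the word $uuvv$ along parallel strands, rounding off the two corners. This gives a loop with a single double point, where the passage from $u$ to $u$ crosses the passage from $v$ to $v$. Its two pieces are $x=uv$ and $y=vu$. They are conjugate, so $\Delta(\alpha)=0$, whereas $\mu(\alpha)=\pm(x\bullet y-y\bullet x)$.

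Realize $F$ as the modular torus, with $\HH$ the upper half-plane and
$$u=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad v=\begin{pmatrix}1&-1\\-1&2\end{pmatrix}.$$
Then
$$xy=\begin{pmatrix}1&3\\3&10\end{pmatrix},\qquad yx=\begin{pmatrix}1&-3\\-3&10\end{pmatrix}.$$
The endpoints of the two axes are the roots of $z^2+3z-1$ and of $z^2-3z-1$. The axes are thus distinct semicircles through the point $i$, and $\eps(x\bullet y)=-\eps(y\bullet x)\neq0$. Hence $t(\mu(\alpha))=2$ and $m(\alpha)=1$.

\end{document}
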